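\documentclass[pra,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,times}

\begin{document}
\title{Exact strong-coupling phase boundaries of the Bose-Hubbard model \\ on a checkerboard superlattice at arbitrary magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundaries of the Mott and alternating Mott insulators of the two-dimensional Bose-Hubbard model on a checkerboard superlattice in a uniform magnetic field, without a mean-field approximation. First, we bound the number of single-particle states near the edge $\epsilon(\phi)$ of the Hofstadter spectrum. Then, we prove that binding among any number of added particles or holes cannot change the boundaries through fourth order in the hopping $t$, uniformly in the flux $\phi$. For hardcore bosons in a superlattice of amplitude $C$, the mean-field boundary $\mu^2=C^2-\epsilon^2t^2$ is replaced by $\mu^2=C^2+(8-\epsilon^2)t^2+2(\epsilon^2-8\sin^2\pi\phi)t^4/C^2+o(t^4)$. Contrary to mean-field theory, weak hopping widens the insulator for $1/4\le\phi\le3/4$, except at $\phi=1/2$, where the boundary is flat to this order. Finally, for softcore bosons, we show that the window between any two adjacent lobes is asymptotically $1-4/\epsilon^2$ times as wide as mean-field theory predicts.
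\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Repulsive bosons on a lattice form incompressible Mott insulators (MI) at weak hopping. These occupy lobes in the plane of hopping and chemical potential~\cite{fisher}. A checkerboard superlattice adds alternating Mott insulators (AMI), whose two sublattices have different fillings. Optical lattices realize the Mott transition~\cite{greiner} as well as strong artificial magnetic fields~\cite{gauge}, and it is natural to ask how the lobes depend on the flux.

Iskin~\cite{iskin} answered this question for the checkerboard superlattice within mean-field theory, extending the treatment of the uniform lattice~\cite{umucalilar}. His boundaries depend on the flux only through the lowest edge of the Hofstadter butterfly~\cite{hofstadter}. He left open whether this structure survives in an exact treatment, noting that the sign problem obstructs quantum Monte Carlo calculations.

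The closest results beyond mean-field theory are formal expansions. Hen, Iskin and Rigol~\cite{hen} treated hardcore bosons on the superlattice to fourth order at zero flux, and Wang \textit{et al.}~\cite{wang} obtained zero-flux corrections for softcore bosons. Niemeyer, Freericks and Monien~\cite{niemeyer} included a magnetic field, to third order and without a superlattice. All of them assume a continuous transition, driven by single particles or holes. On the rigorous side, the insulators are known to be stable at small hopping~\cite{yarotsky,delvecchio}. Explicit inner bounds on Mott lobes exist for bosons at zero flux~\cite{aizenman,ffu}, and for fermions in terms of the moduli of the hopping amplitudes~\cite{grover}. These bounds do not resolve the flux.

The single-defect assumption is delicate in a magnetic field. The lowest Hofstadter subband can be arbitrarily narrow, so that even a fourth-order attraction might bind defects into clusters. Here we prove that such binding is of smaller order than $t^4$ at every flux. This gives the true boundaries through fourth order in the hopping.

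The paper is organized as follows. Section~\ref{sec:ham} defines the model and its exact boundaries. Section~\ref{sec:single} collects the single-particle estimates. In Sec.~\ref{sec:many} we state and prove the main theorem, and evaluate it for hardcore and softcore bosons. Section~\ref{sec:conc} gives our conclusions, and Appendix~\ref{sec:app} constructs the unitary transformation used in the proof.

\section{Hamiltonian}
\label{sec:ham}

We work on an $L\times L$ torus, with $L\ge6$ even, and consider
\begin{align}
H=&-t\sum_{xy}T_{xy}a_x^\dagger a_y+\frac U2\sum_x\widehat n_x(\widehat n_x-1)\nonumber\\
&+\sum_x(C_x-\mu)\widehat n_x .
\label{eqn:H}
\end{align}
Here $C_x=-C$ on sublattice $A$ and $C_x=C$ on sublattice $B$, with $C>0$. The Hermitian matrix $T$ connects nearest neighbors. In the Landau gauge its entries are $1$ on horizontal bonds and $e^{\pm2\pi i\phi x_1}$ on the vertical bonds of column $x_1$. Periodicity requires $L\phi$ to be an integer, and any real flux is reached as a limit with $L\to\infty$. We allow hardcore bosons, $U=\infty$. For $0<U<\infty$ we assume that $2C/U$ is not an integer.

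In the atomic limit $t=0$, the lobes with fillings $(n_A,n_B)$ are separated by isolated values $\mu^0$ of the chemical potential. At such a point exactly one sublattice, which we call $X$, has two degenerate fillings $n$ and $n+1$. The other sublattice $Y$ has a unique filling $n'$. Adding a boson to a site of $Y$, or removing one, costs
\begin{equation}
u=Un'+C_Y-\mu^0,\quad v=\mu^0-U(n'-1)-C_Y,
\end{equation}
respectively. Terms with an infinite denominator or a factor $n'=0$ are omitted below.

Two boundaries start from $\mu^0$. One is the upper edge of the lobe with filling $n$ on $X$, labeled $s=+$. The other is the lower edge of the lobe with filling $n+1$ on $X$, labeled $s=-$. Fix one of them, and let $N_0$ be the particle number of its lobe. Let $E_k$ be the lowest eigenvalue of $H$ at $\mu=\mu^0$ with $N_0+k$ bosons. The exact edge $\mu_s$ is where $N_0$ ceases to be a ground-state particle number, that is,
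\begin{equation}
s(\mu_s-\mu^0)=\inf_{k\ge1}\frac{E_{sk}-E_0}{k}.
\label{eqn:def}
\end{equation}
This definition allows for bound clusters and for first-order transitions.

For comparison, let $\epsilon=\epsilon(\phi)$ be the lowest Hofstadter energy in units of $t$. The mean-field boundaries of Ref.~\cite{iskin} solve $\epsilon^2t^2\chi_A\chi_B=1$, where
\[
\chi_A=\frac{n_A+1}{Un_A+C_A-\mu}+\frac{n_A}{\mu-U(n_A-1)-C_A},
\]
and likewise for $B$. Expanding near $\mu^0$ gives
\begin{gather}
s(\mu_s^{\rm MF}-\mu^0)=-\gamma\epsilon^2t^2+O(t^4),
\label{eqn:mf}\\
\gamma=(n+1)\Big(\frac{n'+1}{u}+\frac{n'}{v}\Big)>0 .
\end{gather}

In all estimates we set $C=1$. The letter $K$ denotes constants that may change from line to line. They depend on $U$ and on the chosen edge, but not on $t$, $L$ or $\phi$.

\section{Single-particle problem}
\label{sec:single}

The spectrum of $T$ is symmetric about zero. For $\phi=p/q$ in lowest terms, Chambers' relation~\cite{chambers} states that the eigenvalues at Bloch momentum $\mathbf k$ are the roots $E$ of
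\begin{equation}
\Delta_{p/q}(E)=2\cos qk_1+2\cos qk_2 ,
\label{eqn:chambers}
\end{equation}
where $\Delta_{p/q}$ is a monic polynomial of degree $q$. The largest root occurs at $\mathbf k=0$. Hence $\|T\|=|\epsilon(\phi)|$ on each of our tori. The function $\epsilon(\phi)$ is continuous~\cite{bellissard}, and Boca and Zaharescu~\cite{boca} proved that
\begin{equation}
\epsilon^2(\phi)\le8\quad\text{for}\quad 1/4\le\phi\le3/4 .
\label{eqn:bz}
\end{equation}
Counting closed walks gives $(T^2)_{xx}=4$ and
\begin{equation}
\omega\equiv(T^4)_{xx}=28+8\cos2\pi\phi ,
\end{equation}
so that $\epsilon^2\ge\omega/4\ge5$ for all $\phi$.

Let $G$ be the restriction of $T^2$ to $X$ when $s=+$, and its complex conjugate when $s=-$. For $0<\eta\le1/4$, let $P$ be the spectral projection of $G$ onto $[\epsilon^2-\eta,\epsilon^2]$. By magnetic translation invariance, $\rho=P_{xx}$ does not depend on $x$. It is at most twice the fraction of eigenvalues of $T$ within $\eta$ of $|\epsilon|$.

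\textit{Lemma 1.} For every flux,
\begin{equation}
\rho\le\frac6L+\frac{6}{\ln(1/2\eta)} .
\label{eqn:dos}
\end{equation}
For $\phi=p/q$ one also has $\rho\le K_q(\eta+L^{-2})$, with a constant depending on $q$.

\textit{Proof.} We use the argument behind the log-H\"older continuity of the density of states~\cite{craig}. After a Fourier transform in the vertical direction, $T$ is a direct sum of $L$ rings, each with $L$ sites, unit hopping and a potential bounded by $2$. Cut one bond of a ring and call the resulting matrix $T'$. For $z=|\epsilon|+i\eta$, Cramer's rule gives
\[
|\det(z-T')|^{-1}=|[(z-T')^{-1}]_{1L}|\le1/\eta .
\]
If $r$ eigenvalues of $T'$ lie within $\eta$ of $|\epsilon|$, it follows that $\eta\le(2\eta)^r9^L$. Thus $r\le1+3L/\ln(1/2\eta)$. Restoring the bond is a rank-two perturbation and changes $r$ by at most $2$. This proves Eq.~(\ref{eqn:dos}).

For $\phi=p/q$, Eq.~(\ref{eqn:chambers}) shows that an eigenvalue within $\eta$ of $|\epsilon|$ requires $4-2\cos qk_1-2\cos qk_2\le K_q\eta$. This holds for a fraction at most $K_q(\sqrt\eta+1/L)^2$ of the momenta. $\square$

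\section{Many-particle problem}
\label{sec:many}

To state the result, we define
\begin{align}
\zeta_+&=\frac{2(n+1)n'}{v}-\frac{(n+2)n'}{v+U}+\frac{n(n'+1)}{u+U},\nonumber\\
\zeta_-&=\frac{2(n+1)(n'+1)}{u}+\frac{(n+2)n'}{v+U}-\frac{n(n'+1)}{u+U}.
\label{eqn:zeta}
\end{align}

\textit{Theorem.} For each edge there are $t_0>0$, $K$ and real numbers $c_0,\dots,c_3$, all independent of $L$ and $\phi$, such that for $0<t\le t_0$
\begin{equation}
s(\mu_s-\mu^0)=F(\epsilon^2)+R,
\label{eqn:main}
\end{equation}
where
\begin{align}
F(z)={}&(4\zeta_s-\gamma z)\,t^2\nonumber\\
&+(c_0+c_1z+c_2z^2+c_3\cos2\pi\phi)\,t^4
\label{eqn:F}
\end{align}
and
\begin{equation}
-Kt^4\Big[\frac1{\ln(1/t)}+\frac1L\Big]\le R\le Kt^5 .
\label{eqn:R}
\end{equation}
For $\phi=p/q$, the lower bound may be replaced by $-K_qt^4(t+L^{-2})$. The number $F(\epsilon^2)$ is the one-defect energy of ordinary degenerate perturbation theory through fourth order. For $L\to\infty$, the same bounds hold for the edge of the plateau in the particle density.

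We prove the theorem in the next two subsections, and then turn to its consequences.

\subsection{Effective Hamiltonian}
\label{sec:eff}

Let $m_x$ be the deviation of the occupation of site $x$ from the filling of the lobe. We write $Q=\sum_xm_x$, $|m|_Z=\sum_{x\in Z}|m_x|$, and $|m|$ for the same sum over all sites. The state $m=0$ is called the vacuum.

A site $x\in X$ with $m_x=s$ is a \textit{defect}. A site is \textit{low} if it is a defect or has $m_x=0$, and \textit{high} otherwise. For $x\in X$ we set $b_x=|0\rangle\langle s|$ and $\nu_x=b_x^\dagger b_x$. Let $\nu=\sum_x\nu_x$, and let $\mathcal N$ be the sum of $|m_x|$ over high sites. Then
\begin{equation}
|m|=\nu+\mathcal N,\qquad|sQ-\nu|\le\mathcal N .
\label{eqn:count}
\end{equation}
Let $H_0$ be the on-site part of $H$ at $\mu=\mu^0$, measured from the vacuum. It vanishes when all sites are low, and $H_0\ge g\mathcal N$ for some $g>0$. The following normal form is proved in Appendix~\ref{sec:app}.

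\textit{Lemma 2.} For $t\le t_0$ there is a unitary $\mathcal U$, commuting with $Q$, such that at $\mu=\mu^0$
\begin{equation}
\mathcal UH\mathcal U^\dagger=E_0+H_0+\sum_{j=1}^4t^jV_j+D,
\label{eqn:nf}
\end{equation}
with $|\langle D\rangle|\le Kt^5\langle|m|\rangle$ in every state. Each $V_j$ is a sum of terms labeled by sequences of $j$ directed bonds whose union is a connected set $Z$. Each term has three properties.

(a) It moves one boson along each bond. Its amplitude is the product of the corresponding $T_{xy}$ and a real function of the occupations in $Z$. This function depends only on the abstract graph of the sequence and its sublattice labels. It is bounded by $K(1+|m|_Z)$ for both the initial and the final configuration.

(b) It commutes with the projection $\Pi_Z$ onto configurations that are low throughout $Z$.

(c) It annihilates configurations that vanish on $Z$.

The extensive energy $E_0$ is separated exactly in Eq.~(\ref{eqn:nf}). The error is therefore proportional to the number of excitations, and not to the volume.

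By (a), the part of a term in the range of $1-\Pi_Z$ is bounded by $K$ times the contribution of $Z$ to $\mathcal N$. The part in the range of $\Pi_Z$ conserves $\nu$. It vanishes for odd $j$, because every hop changes the number of bosons on $Y$ by one. By (c), it is a one-body operator in the $b_x$ plus an operator that vanishes unless $Z$ contains at least two defects. Dropping $\Pi_Z$ from the one-body operator again costs at most a multiple of the local contribution to $\mathcal N$.

For $j=2$ there is no two-defect part. Such a term either contains a single site of $X$ or moves one defect to an empty site. Altogether, as quadratic forms,
\begin{gather}
\sum_jt^jV_j=\sum_{x,x'\in X}h_{xx'}b_x^\dagger b_{x'}+t^4W+O(t)\mathcal N,
\label{eqn:split}\\
|\langle W\rangle|\le K\sum_{0<|x-x'|\le4}\langle\nu_x\nu_{x'}\rangle,
\label{eqn:W}
\end{gather}
where $h=t^2h_2+t^4h_4$.

The matrix $h_2$ is given by second-order perturbation theory. A defect crosses a site of $Y$ through a virtual particle or a virtual hole on that site. The two processes together contribute $-\gamma(G-4)$. In addition, each bond lowers the energy by $t^2w_n$ or $t^2w_{n+1}$, according to the filling of its $X$ site, where
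\begin{align*}
w_n&=\frac{n(n'+1)}{u+U}+\frac{(n+1)n'}{v},\\
w_{n+1}&=\frac{(n+1)(n'+1)}{u}+\frac{(n+2)n'}{v+U}.
\end{align*}
Therefore
\[
h_2=-\gamma(G-4)-4s(w_{n+1}-w_n)=4\zeta_s-\gamma G .
\]

The form of $h_4$ follows from (a). Four directed bonds can move a single defect to another site in only two ways.

The first is a self-avoiding path of four steps. All such paths have the same real coefficient. The sum of the Peierls factors over nonbacktracking four-step walks is $T^4-10T^2+12$, and the only such walks that are not self-avoiding are plaquette loops. These paths thus contribute a multiple of $G^2-10G+12-8\cos2\pi\phi$.

The second is a two-step path together with one bond traversed in both directions. That bond either belongs to the path, or is attached at an end (three choices each) or at the middle (two choices). The choices are the same for straight and bent paths, so the contribution is a multiple of $G-4$.

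Diagonal elements come from two bonds traversed in both directions, which give a constant, and from plaquettes, which give a multiple of $\cos2\pi\phi$. Hence
\begin{equation}
h=F(G),
\label{eqn:hF}
\end{equation}
with $F$ as in Eq.~(\ref{eqn:F}). For small $t$ we have $F'\le-\gamma t^2/2$ on $[0,16]$, so the lowest eigenvalue of $h$ is $F(\epsilon^2)$.

On a fixed torus, $H_0+\sum_jt^jV_j$ leaves the one-defect states invariant and acts on them as $h$. Thus $E_s-E_0=F(\epsilon^2)+O(t^5)$. This identifies $F(\epsilon^2)$ with the result of ordinary perturbation theory.

\subsection{Binding of defects}
\label{sec:bind}

The interaction $t^4W$ is of the same order as the terms we want to determine, and we do not know its sign. We show that defects with low kinetic energy rarely come close enough to feel it. The next lemma plays the role of Dyson's lemma for the dilute Bose gas~\cite{dyson}, but it requires no effective mass or periodic band structure. Let
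\[
\nu_>=\sum_{x,x'\in X}(1-P)_{xx'}b_x^\dagger b_{x'}
\]
be the number of defects away from the band edge.

\textit{Lemma 3.} For every state $\psi$ and every nonzero translation $e$ of $X$,
\begin{equation}
\sum_{x\in X}\langle\nu_x\nu_{x+e}\rangle\le\rho\langle\nu\rangle+4\sqrt{\langle\nu\rangle\langle\nu_>\rangle}.
\label{eqn:pair}
\end{equation}

\textit{Proof.} Write $b_x=\beta_x+r_x$, with $\beta_x=\sum_{x'}P_{xx'}b_{x'}$. Then $\sum_xr_x^\dagger r_x=\nu_>$ and
\[
[\beta_x,\beta_x^\dagger]=\sum_{x'}|P_{xx'}|^2[b_{x'},b_{x'}^\dagger]\le\rho .
\]
All the $b_x$ commute with one another, and $b_x^2=0$. Hence $\beta_xb_x=-b_xr_x$. For any vector $\xi$ it follows that
\[
\|\beta_x^\dagger b_x\xi\|^2\le\|r_x\xi\|^2+\rho\|b_x\xi\|^2 .
\]
Consequently
\begin{align*}
\|b_x\xi\|^2&=\langle b_x\xi,r_x\xi\rangle+\langle\beta_x^\dagger b_x\xi,\xi\rangle\\
&\le2\|r_x\xi\|\,\|\xi\|+\sqrt\rho\,\|b_x\xi\|\,\|\xi\| .
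\end{align*}
The last term is at most $(\|b_x\xi\|^2+\rho\|\xi\|^2)/2$, so
\[
\|b_x\xi\|^2\le\rho\|\xi\|^2+4\|r_x\xi\|\,\|\xi\| .
\]
Now take $\xi=b_{x+e}\psi$, for which $\|r_x\xi\|\le\|r_x\psi\|$. Summing over $x$ and using the Cauchy-Schwarz inequality gives Eq.~(\ref{eqn:pair}). $\square$

We can now complete the proof of the theorem. Equation~(\ref{eqn:hF}) and the bound on $F'$ give
\[
\sum_{xx'}h_{xx'}b_x^\dagger b_{x'}\ge F(\epsilon^2)\nu+\tfrac12\gamma t^2\eta\,\nu_> .
\]
Equations~(\ref{eqn:W}) and~(\ref{eqn:pair}), with the inequality between the geometric and arithmetic means, give
\[
t^4|\langle W\rangle|\le\tfrac12\gamma t^2\eta\langle\nu_>\rangle+K(t^4\rho+t^6/\eta)\langle\nu\rangle .
\]
We choose $\eta=t$ and insert both estimates into Eqs.~(\ref{eqn:nf}) and~(\ref{eqn:split}). The result is
\begin{gather}
\mathcal UH\mathcal U^\dagger-E_0\ge(g-Kt)\mathcal N+\lambda\nu,\\
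\lambda=F(\epsilon^2)-Kt^4(\rho+t).\nonumber
\end{gather}
In the sector $Q=sk$, Eq.~(\ref{eqn:count}) gives $\lambda\nu\ge\lambda k-|\lambda|\mathcal N$, and $|\lambda|\le Kt^2$. For small $t$ we conclude that
\begin{equation}
E_{sk}-E_0\ge\lambda k\quad\text{for all }k\ge1 .
\label{eqn:lower}
\end{equation}
Together with Lemma 1, this proves both lower bounds on $R$. For the upper bound, use in Eq.~(\ref{eqn:nf}) the state with a single defect in the top eigenvector of $G$. It gives $E_s-E_0\le F(\epsilon^2)+Kt^5$.

It remains to consider the density plateau. Equation~(\ref{eqn:lower}) already shows that it is not narrower than claimed. For the converse, cut the top eigenvector of $G$ with a smooth partition of unity $\sum_if_i^2=1$ on the scale $l=t^{-3/2}$. Since $G$ has finite range, at least one normalized piece has $\langle G\rangle\ge\epsilon^2-K/l^2$. Place one defect in each of $k\ge L^2/(Kl^2)$ magnetic translates of this piece, with supports more than four sites apart. The term $W$ vanishes on this state, and so
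\[
E_{sk}-E_0\le k[F(\epsilon^2)+Kt^5].
\]
As $k$ is proportional to $L^2$, the density itself changes once $s(\mu-\mu^0)$ exceeds the bracket. $\square$

\subsection{Hardcore bosons}
\label{sec:hard}

For $U=\infty$ we can evaluate all the coefficients. The AMI has fillings $(1,0)$. Particle-hole exchange, combined with complex conjugation and a magnetic translation by one site, shows that its two edges are mirror images about $\mu=0$. We therefore take $\mu^0=C$ and $s=+$. The defects are then bosons on $B$, and a hole on $A$ costs $2C$.

For $y\in A$, let $\Sigma_y=\sum_xT_{yx}b_x$ and $\Gamma=\sum_ya_y^\dagger\Sigma_y$. The hopping term is $-t(\Gamma+\Gamma^\dagger)$. On states without holes, degenerate perturbation theory gives
\begin{equation}
H_{\rm eff}=-\frac{t^2}{2C}\Gamma\Gamma^\dagger+\frac{t^4}{8C^3}\Big[(\Gamma\Gamma^\dagger)^2-\frac12\Gamma^2\Gamma^{\dagger2}\Big].
\label{eqn:heff}
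\end{equation}
On these states $\Gamma\Gamma^\dagger=\sum_y\Sigma_y\Sigma_y^\dagger$ and $\Gamma^2\Gamma^{\dagger2}=2\sum_{y\ne y'}\Sigma_y\Sigma_{y'}\Sigma_y^\dagger\Sigma_{y'}^\dagger$. Using
\begin{equation}
[\Sigma_{y'},\Sigma_y^\dagger]=(T^2)_{y'y}-2\sum_xT_{y'x}T_{xy}\nu_x,
\label{eqn:comm}
\end{equation}
the bracket in Eq.~(\ref{eqn:heff}) becomes $I_1+I_2+I_3$, with
\begin{align*}
I_1&=\sum_y(\Sigma_y\Sigma_y^\dagger)^2,\\
I_2&=-\sum_{y\ne y'}(T^2)_{y'y}\Sigma_y\Sigma_{y'}^\dagger,\\
I_3&=2\sum_x\sum_{y\ne y'}T_{y'x}T_{xy}\Sigma_y\nu_x\Sigma_{y'}^\dagger .
\end{align*}
We need the matrix of each operator on one-defect states, minus its vacuum value. We denote this by an arrow. Equation~(\ref{eqn:comm}) gives $\Gamma\Gamma^\dagger\to G-8$.

For a defect adjacent to $y$, we have $\Sigma_y\Sigma_y^\dagger=2+\Sigma_y^\dagger\Sigma_y$ and $(\Sigma_y^\dagger\Sigma_y)^2=4\Sigma_y^\dagger\Sigma_y$. The summand of $I_1$ is then $4+8\Sigma_y^\dagger\Sigma_y$, compared with $16$ in the vacuum. Hence
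\[
I_1\to8G-48 .
\]
In $I_2$ we use Eq.~(\ref{eqn:comm}) and $\sum_{y\ne y'}T_{xy'}(T^2)_{y'y}T_{yx}=\omega-16$, which give
\[
I_2\to-G^2+4G+2(\omega-16).
\]
In $I_3$ we separate the site $x$ from $\Sigma_y$ and from $\Sigma_{y'}^\dagger$. There are $12$ ordered pairs $(y,y')$ around $x$. If both factors act on $x$, then $b_x\nu_xb_x^\dagger=1-\nu_x$ contributes $-12$. The two cases in which exactly one factor acts on $x$ contribute $3(G-4)$ each. If neither does, the contribution is $(\omega-16)-12$. Thus
\[
I_3\to2[-12+6(G-4)+\omega-28].
\]
The sum is $-G^2+24G-96+32\cos2\pi\phi$, and the theorem yields
\begin{align}
\mu_+={}&C+\frac{(8-\epsilon^2)t^2}{2C}\nonumber\\
&-\frac{(\epsilon^4-24\epsilon^2+96-32\cos2\pi\phi)t^4}{8C^3}+R .
\label{eqn:hard}
\end{align}
For $L\to\infty$, squaring gives
\begin{align}
\mu^2={}&C^2+(8-\epsilon^2)t^2+2(\epsilon^2-8\sin^2\pi\phi)\frac{t^4}{C^2}\nonumber\\
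&+O\Big(\frac{t^4}{C^2\ln(C/t)}\Big),
\label{eqn:square}
\end{align}
uniformly in $\phi$. This replaces the mean-field boundary $\mu^2=C^2-\epsilon^2t^2$ of Ref.~\cite{iskin}. Some values are listed in Table~\ref{table:hard}. At zero flux, Eq.~(\ref{eqn:hard}) becomes $\mu_+=C-4t^2/C+8t^4/C^3+R$, which confirms the formal series of Ref.~\cite{hen} in two dimensions.

\begin{table}[htb]
\caption{\label{table:hard} Coefficients in the expansion of $\mu^2$ on the AMI boundary of hardcore bosons. The mean-field expression has no $t^4$ term.}
\begin{tabular}{c|c|cc}
\hline\hline
$\phi$ & $t^2$, mean field & $t^2$, exact & $t^4/C^2$, exact\\
\hline
$0$ & $-16$ & $-8$ & $32$\\
$1/4$ & $-8$ & $0$ & $8$\\
$1/3$ & $-4-2\sqrt3$ & $4-2\sqrt3$ & $4\sqrt3-4$\\
$1/2$ & $-8$ & $0$ & $0$\\
\hline\hline
\end{tabular}
\end{table}

Mean-field theory predicts that hopping always narrows the lobe. This is wrong for half of all fluxes. The explicit terms of $\mu^2-C^2$ in Eq.~(\ref{eqn:square}) can be written as
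\[
(8-\epsilon^2)t^2\Big(1-\frac{2t^2}{C^2}\Big)+16\cos^2(\pi\phi)\frac{t^4}{C^2}.
\]
By Eq.~(\ref{eqn:bz}), for every $\phi\in[1/4,3/4]$ other than $1/2$, the lobe at small $t>0$ is strictly wider than at $t=0$. At fixed $\mu$ slightly above $C$, increasing the hopping then drives the system into the AMI. At $\phi=1/2$ both coefficients vanish, and $\mu_+=C+O(t^5)$ for $L\to\infty$. The mean-field value there is $\sqrt{C^2-8t^2}$.

\subsection{Softcore bosons}
\label{sec:soft}

For finite $U$, comparing Eq.~(\ref{eqn:main}) with Eq.~(\ref{eqn:mf}) gives
\begin{equation}
\mu_\pm=\mu_\pm^{\rm MF}\pm4\zeta_\pm t^2+O(t^4),
\label{eqn:soft}
\end{equation}
uniformly in $\phi$ and $L$. The shift $4\zeta_\pm t^2$ does not depend on the flux. The mean-field dependence on the Hofstadter edge is therefore exact at order $t^2$, including its fine structure: the functions $(\mu_\pm-\mu^0)/t^2$ converge uniformly to $\pm[4\zeta_\pm-\gamma\epsilon^2(\phi)]$. This answers the question of Ref.~\cite{iskin} at strong coupling. At order $t^4$, Eq.~(\ref{eqn:F}) shows that the only further dependence on the flux is through $\cos2\pi\phi$.

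Equation~(\ref{eqn:zeta}) shows that $\zeta_->0$. Also $\zeta_+>0$, except for the empty lattice $n=n'=0$, whose mean-field boundary is exact. Hence, at small $t$, both edges of every MI and AMI lobe lie strictly outside the mean-field lobe, at every flux.

Finally, Eq.~(\ref{eqn:zeta}) gives $\zeta_++\zeta_-=2\gamma$. The window between the two lobes that meet at $\mu^0$ therefore has width
\begin{equation}
\mu_--\mu_+=2\gamma(\epsilon^2-4)t^2+O(t^4),
\end{equation}
while its mean-field width is $2\gamma\epsilon^2t^2+O(t^4)$. The ratio tends to $1-4/\epsilon^2(\phi)$, whatever the values of $U$, $C$ and the fillings. It is $3/4$ at zero flux and $1/2$ at $\phi=1/2$. Thus the mean-field error in the width does not disappear as $t\to0$.

\section{Conclusions}
\label{sec:conc}

We have shown that the insulating lobes of the checkerboard Bose-Hubbard model end at the one-defect threshold through fourth order in the hopping, at rational and irrational flux alike. The key step is Lemma 3, which bounds the probability that two defects meet by the density of states near the band edge. The exact boundaries do follow the edge of the Hofstadter butterfly. They differ from the mean-field ones already at order $t^2$, and for hardcore bosons at large flux the lobe widens where mean-field theory has it narrow.

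The theorem concerns small hopping. We have not estimated $t_0$, and the tips of the lobes lie outside its scope. We have excluded the resonant values $2C=0,U,2U,\dots$, where both sublattices are degenerate at once. For finite $U$ we have established the form of the fourth-order term, but have not evaluated $c_0,\dots,c_3$. We do not know whether the logarithm in Eq.~(\ref{eqn:R}) is optimal, and we make no claim about the nature of the phases between the lobes.

\appendix

\section{Proof of Lemma 2}
\label{sec:app}

We first apply a local Schrieffer-Wolff transformation of finite order~\cite{datta,bravyi}. We then decouple the vacuum exactly, adapting the iteration of De Roeck and Sch\"utz~\cite{deroeck}. The norms below are chosen to accommodate the unbounded boson operators. Every operator conserves $Q$, and each sector of $Q$ is finite dimensional, so no questions of domain arise.

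\subsection{Norms}

A \textit{term} $M=(Z,d,a)$ acts as
\[
M|m\rangle=a(m)|m+d\rangle .
\]
Here $d$ is an integer vector supported in $Z$ with $\sum_xd_x=0$. The function $a$ depends only on the occupations in $Z$, and vanishes unless both $m$ and $m+d$ are allowed configurations. We set $\ell=|Z|+|d|$ and
\[
|M|=\sup_m\frac{|a(m)|}{1+\min(|m|_Z,|m+d|_Z)} .
\]
For a sum $\Phi$ of terms, define
\[
\|\Phi\|_\kappa=\sup_x\sum_{M:\,x\in Z}e^{\kappa\ell}|M| .
\]
Let $\|\Phi\|'_\kappa$ be the same expression with an extra factor $\ell$. Let $\|\Phi\|''_\kappa$ be $\|\Phi\|'_\kappa$ with $|M|$ replaced by $\sup|a|$. Note that $\|\Phi\|'_{\kappa-\delta}\le\|\Phi\|_\kappa/(e\delta)$. For each $\kappa$, the hopping term has $\|\cdot\|_\kappa\le Kt$.

The commutator of $M_1=(Z_1,d_1,a_1)$ with $M$ vanishes if $Z_1\cap Z$ is empty. Otherwise it is a term on $Z_1\cup Z$ of size at most $\ell_1+\ell$. A shift by $d_1$ changes $|m|_Z$ by at most $|d_1|_Z$, so the norm of this term is at most
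\[
2|M|\sup|a_1|\sum_{y\in Z_1\cap Z}(1+|d_{1,y}|).
\]
We sum this over pairs with $x\in Z$, using $1+|d_{1,y}|\le\ell_1$, and over pairs with $x\in Z_1$, using $\sum_{y\in Z_1}(1+|d_{1,y}|)=\ell_1$. This gives
\begin{equation}
\|[S,\Phi]\|_\kappa\le4\|S\|''_\kappa\|\Phi\|'_\kappa .
\label{eqn:c1}
\end{equation}
Applying Eq.~(\ref{eqn:c1}) $k$ times, and lowering $\kappa$ by $\delta/k$ each time, we obtain
\begin{equation}
\|{\rm ad}_S^k\Phi\|_{\kappa-\delta}\le k!\,(4\|S\|''_\kappa/\delta)^k\|\Phi\|_\kappa ,
\label{eqn:c2}
\end{equation}
where ${\rm ad}_S\Phi=[S,\Phi]$.

Call a term \textit{quiet} if $a(0)=a(-d)=0$. A quiet term obeys $|a(m)|\le2|M|(|m|_Z|m+d|_Z)^{1/2}$. By the Cauchy-Schwarz inequality, a sum $D$ of quiet terms therefore satisfies
\begin{equation}
|\langle D\rangle|\le2\|D\|_0\langle|m|\rangle .
\label{eqn:quiet}
\end{equation}
For an allowed configuration $d\ne0$ with zero sum, let $\widehat d=|d\rangle\langle0|$ act on the support of $d$. A term with $d\ne0$ becomes quiet when we subtract $a(0)\widehat d$ and $a(-d)(\widehat{-d})^\dagger$. A term with $d=0$ becomes quiet when we subtract the constant $a(0)$. Both $|a(0)|$ and $|a(-d)|$ are at most $|M|$. Any Hermitian $\Phi$ thus splits as
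\begin{equation}
\Phi={\rm const}+J+D,\quad J=\sum_d(\alpha_d\widehat d+{\rm H.c.}),
\label{eqn:dec}
\end{equation}
with $D$ quiet, $\|J\|_\kappa\le2\|\Phi\|_\kappa$ and $\|D\|_\kappa\le3\|\Phi\|_\kappa$.

\subsection{Finite-order transformation}

We choose $S=\sum_{j=1}^4t^jS_j$ recursively. The coefficient of $t^j$ in $e^SHe^{-S}$ is $[S_j,H_0]+\Phi_j$. Here $\Phi_j$ is built from the hopping term, the $S_i$ and the $[S_i,H_0]$ with $i<j$ by nested commutators. Its terms are labeled by connected sequences of $j$ directed bonds.

For each term of $\Phi_j$, let $a^{\rm off}$ be the restriction of $a$ to those $m$ for which exactly one of $m$ and $m+d$ is low throughout $Z$. There are finitely many such configurations on $Z$, and $|H_0(m+d)-H_0(m)|\ge g$ for each of them. Let $S_j$ consist of the terms
\[
\Big(Z,\ d,\ \frac{a^{\rm off}(m)}{H_0(m+d)-H_0(m)}\Big).
\]
Then $S_j$ is anti-Hermitian, $\|S_j\|''_4\le K$, and $[S_j,H_0]$ cancels all the $a^{\rm off}$. The surviving terms have properties (a) and (b).

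A surviving term with $d\ne0$ is quiet, because the only low configuration with zero sum is $0$. From the terms with $d=0$ we subtract their vacuum values. This defines $V_j$ and gives (c). By Eq.~(\ref{eqn:c2}), the expansion in $t$ converges in $\|\cdot\|_3$ on a disk independent of $L$ and $\phi$. Its remainder beyond fourth order has norm at most $Kt^5$.

Splitting that remainder as in Eq.~(\ref{eqn:dec}), we arrive at
\[
e^SHe^{-S}={\rm const}+H_0+D_0+J_0 .
\]
Here $D_0$ is quiet and $\|D_0\|'_2\le Kt$. Both $\|J_0\|_2$ and $\|D_0-\sum_jt^jV_j\|_2$ are at most $\tau=Kt^5$.

\subsection{Decoupling of the vacuum}

Fix a chemical potential $\bar\mu$ inside the atomic lobe, and put $\bar H_0=H_0-(\bar\mu-\mu^0)Q$. Then $\bar H_0\ge\bar g|m|$ for some $\bar g>0$. Since $H_0(d)=\bar H_0(d)$ when $d$ has zero sum, we have $H_0(d)\ge\bar g|d|\ge\bar g\,\ell(\widehat d)/2$.

Let $\kappa_r=1+2^{-r}$, $\delta_r=2^{-r-2}$ and $\tau_r=8^{-r}\tau$. Suppose that after $r$ steps the Hamiltonian is ${\rm const}+H_0+D_r+J_r$, with $D_r$ quiet and
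\[
\|J_r\|_{\kappa_r}\le\tau_r,\qquad\|D_r\|'_{\kappa_r}\le\theta\equiv\|D_0\|'_2+2\tau .
\]
With $\alpha_d$ the coefficients of $J_r$, take
\[
S=\sum_d\frac{\alpha_d\widehat d-{\rm H.c.}}{H_0(d)} .
\]
Then $[S,H_0]=-J_r$. The energy denominator absorbs the factor $\ell$, so that $\|S\|''_{\kappa_r}\le2\tau_r/\bar g$. Conjugation by $e^S$ replaces $J_r$ with
\[
\Phi=[S,D_r]+\sum_{k\ge2}\frac{{\rm ad}_S^kD_r}{k!}+\sum_{k\ge1}\frac{k\,{\rm ad}_S^kJ_r}{(k+1)!}.
\]
We use Eq.~(\ref{eqn:c1}) for the first term and Eq.~(\ref{eqn:c2}) for the sums. Because $\theta\le Kt$ and $\tau_r/\delta_r^2\le16\tau$, we find for small $t$
\[
\|\Phi\|_{\kappa_r-\delta_r}\le K\tau_r(\theta+\tau_r/\delta_r^2)\le\tau_r/16 .
\]
Splitting $\Phi$ as in Eq.~(\ref{eqn:dec}) defines $J_{r+1}$ and $D_{r+1}-D_r$. Since $\kappa_{r+1}=\kappa_r-2\delta_r$, these satisfy
\begin{align*}
\|J_{r+1}\|_{\kappa_{r+1}}&\le\tau_{r+1},\\
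\|D_{r+1}-D_r\|'_{\kappa_{r+1}}&\le\frac{3\tau_r}{16\delta_r}\le4^{-r}\tau .
\end{align*}
The increments of $D_r$ add up to less than $2\tau$, which closes the induction.

On each torus the generators and the constants are summable, so the product of the unitaries converges. In the limit $J_r$ vanishes. The operator $D=\lim_rD_r-\sum_jt^jV_j$ is quiet, with $\|D\|_0\le3\tau$, and Eq.~(\ref{eqn:quiet}) gives the stated bound on $\langle D\rangle$.

Finally, in the sector $Q=0$ we have $H_0=\bar H_0$. There the transformed Hamiltonian minus its constant is at least $(\bar g-Kt)|m|\ge0$, and it annihilates the vacuum. The constant is therefore $E_0$. $\square$

\end{document}
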